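\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title{Limiting Carleman weights for almost every potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dimension $n\ge3$, a Riemannian manifold has a limiting Carleman weight (LCW) only if it is locally conformal to a product with a line, and most manifolds have none. We show that this obstruction disappears, after an arbitrarily small change of the potential, if a subexponential loss is allowed. On every manifold, and for almost every smooth potential, a continuous function $\varphi$ and its negative both satisfy Carleman estimates with loss $e^{o(\tau)}$ if and only if $\varphi$ is $n$-harmonic. For each such $\varphi$ we construct pairs of solutions that grow like $e^{\pm\tau\varphi}$. In the other direction, a polynomial loss, or the existence of complex geometrical optics solutions with small remainder for all potentials, forces $\varphi$ to be an LCW.
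\end{abstract}

\maketitle

\section{Introduction}

Complex geometrical optics (CGO) solutions entered the Calder\'on problem with the work of Sylvester and Uhlmann \cite{SU}. They come in pairs, growing like $e^{\tau\varphi}$ and $e^{-\tau\varphi}$, and they are built from Carleman estimates that hold for both signs. The known constructions of such estimates require a \emph{limiting Carleman weight} \cite{KSU}, that is, a smooth function $\varphi$ without critical points such that
\begin{equation}\label{lcw}
\nabla^2\varphi(\nabla\varphi,\nabla\varphi)+\nabla^2\varphi(\xi,\xi)=0
\quad\text{whenever }\xi\perp\nabla\varphi,\ |\xi|=|\nabla\varphi|.
\end{equation}
For $n\ge3$ this system is overdetermined, and it restricts the metric.

\begin{thm}[{\cite[Theorem 1.2 and its proof]{DKSU}}]\label{thm:dksu}
If $\varphi$ is an LCW for $g$, then $\nabla\varphi/|\nabla\varphi|^2$ is a parallel unit field for the metric $|\nabla\varphi|^2g$.
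\end{thm}

Obstructions in terms of the Weyl and Cotton tensors were found in \cite{AFGR}. Angulo-Ardoy, Faraco and Guijarro \cite{AFG} complemented them with sufficient conditions in dimensions three and four; see also \cite{AFGS}. A generic metric has no LCW on any open set \cite{LS,An}.

Uniqueness in the smooth anisotropic Calder\'on problem has recently been proved by a method that avoids CGO solutions \cite{OAI}, see also \cite{CFKU}. This leaves open the question behind the search for LCWs: on which manifolds, and for which weights, do the two-sided estimates and the pairs of growing solutions exist? We answer it for almost every potential.

Throughout, $(M,g)$ is a closed connected smooth manifold of dimension $n\ge3$. Every compact manifold with boundary embeds in one. We write $P_q=-\Delta+q$, with $q$ smooth and real, and $\|\cdot\|$ for the $L^2$ norm.

\begin{defn}\label{def:acw}
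Let $\Omega\subsetneq M$ be open. A function $\varphi\in C(\Omega)$ is an \emph{asymptotic Carleman weight} for $P_q$ if, for every compact $K\subset\Omega$ and every $\eps>0$,
\begin{equation}\label{carleman}
\|e^{\tau\varphi}v\|\le e^{\eps|\tau|}\,\|e^{\tau\varphi}P_qv\|
\end{equation}
for all real $\tau$ with $|\tau|$ large enough and all smooth $v$ supported in $K$.
\end{defn}

Averaging \eqref{lcw} over $\xi$ gives the single equation
\[
\Delta_n\varphi:=\dv(|\nabla\varphi|^{n-2}\nabla\varphi)=0 .
\]
Its continuous weak solutions are the \emph{$n$-harmonic functions}. The equation is conformally invariant, and it can be solved on any smooth domain with any continuous boundary values \cite{HKM}. Every manifold even has local coordinates made of such functions \cite{LS2}.

To give a meaning to ``almost every'', fix for each $k\ge1$ at most $C2^{nk}$ smooth functions $0\le\chi_{k,i}\le1$, each supported in a ball of radius $2^{-k}$. We ask that $\int\chi_{k,i}\ge c2^{-nk}$, that $\|\chi_{k,i}\|_{C^m}\le C_m2^{mk}$, and that every ball of radius $2^{2-k}$ contain the support of one of them. Let $\omega_0$ and $\omega_{k,i}$ be independent and uniform in $[-1,1]$, and put
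\begin{equation}\label{random}
q=q_0+\lambda\Big(\omega_0+\sum_{k,i}2^{-k^2}\omega_{k,i}\chi_{k,i}\Big).
\end{equation}
The series converges in $C^\infty(M)$. A property holds for \emph{almost every potential} if, for every smooth $q_0$ and every $\lambda>0$, it holds almost surely for \eqref{random}. In particular it then holds on a dense subset of $C^\infty(M)$.

\begin{thm}\label{thm:main}
Let $(M,g)$ be as above.
\begin{enumerate}
\item For every potential $q$, every asymptotic Carleman weight for $P_q$ is $n$-harmonic.
\item For almost every potential $q$, every $n$-harmonic function on every open set $\Omega\subsetneq M$ is an asymptotic Carleman weight for $P_q$.
\end{enumerate}
\end{thm}

No condition is imposed on the metric, the weights may have critical points, and the exceptional set of potentials does not depend on the weight. The same is true for the growing solutions.

\begin{thm}\label{thm:cgo}
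For almost every potential $q$ the following holds. If $\varphi$ is $n$-harmonic on $\Omega\subsetneq M$ and $\Omega'\Subset\Omega$ is open, there are solutions $u^\pm_\tau$, $\tau\in\mathbb N$, of $P_qu=0$ in $\Omega'$ such that, for every ball $B\Subset\Omega'$,
\[
\lim_{\tau\to\infty}\frac1\tau\log\sup_B|u_\tau^\pm|=\sup_B(\pm\varphi),\qquad
\lim_{\tau\to\infty}\frac1\tau\log\sup_B|u_\tau^+u_\tau^-|=0 .
\]
\end{thm}

The next result identifies what the stronger condition \eqref{lcw} is needed for.

\begin{thm}\label{thm:necessity}
Let $\Omega\subsetneq M$ be open and connected, and let $\varphi\in C(\Omega)$ be non-constant. Assume one of the following.
\begin{enumerate}
\item For some potential $q$, estimate \eqref{carleman} holds with $|\tau|^{N}$ in place of $e^{\eps|\tau|}$, where $N$ may depend on $K$.
\item The function $\varphi$ is smooth, and there are smooth real $\theta_\pm$ and smooth nowhere vanishing $a_\pm$ with the following property. For each $q$ in a non-meagre subset of $C^\infty(M)$, the equation $P_qu=0$ has solutions $e^{\tau(\pm\varphi+i\theta_\pm)}(a_\pm+r_\tau^\pm)$ in $\Omega$, $\tau\in\mathbb N$, with $r^\pm_\tau\to0$ locally uniformly.
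\end{enumerate}
Then $\varphi$ is smooth, has no critical points, and is an LCW.
\end{thm}

The potential can be traded for a conformal factor. Combining this with an example from \cite{AFG}, we obtain Laplace--Beltrami operators for which the two notions are as far apart as possible.

\begin{thm}\label{thm:example}
Every metric on a compact connected manifold with non-empty boundary, of dimension $n\ge3$, is a $C^\infty$ limit of conformal metrics whose Laplacians satisfy the conclusions of Theorems \ref{thm:main}(2) and \ref{thm:cgo} in the interior. In particular, this happens for metrics with no LCW on any open set.
\end{thm}

Let us describe the proof. If \eqref{lcw} fails, H\"ormander's construction \cite{DSZ} gives approximate null vectors for the conjugated operator in some directions $\xi$, and for its adjoint in others. In Section \ref{sec:index} we show that the difference between the two counts has density proportional to the $n$-Laplacian of the weight. This is a local index formula, in the spirit of Demailly's Morse inequalities \cite{Dem}. Section \ref{sec:comparison} turns it into a comparison principle and proves Theorem \ref{thm:main}(1).

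Section \ref{sec:products} uses a theorem of Logunov \cite{Log} to show that growth rates add when solutions are multiplied. In Section \ref{sec:green} we differentiate a solution $u$ with respect to the potential. Logarithmic derivatives of analytic functions are rarely large, so a suitable Green function satisfies, roughly, $|G(x,y)|\le e^{o(\tau)}|u(x)/u(y)|$. Thus $\tau^{-1}\log|u|$ acts as a weight, and the comparison principle identifies it. Theorems \ref{thm:necessity} and \ref{thm:example} are proved in Sections \ref{sec:lcw} and \ref{sec:example}.

The idea that a small random perturbation lifts the small singular values of a non-self-adjoint operator comes from the work of Hager and Sj\"ostrand \cite{HS} and Sj\"ostrand \cite{Sj} on Weyl laws. The appearance of $|\nabla\varphi|^n$ is analogous to that of the Ronkin function in the description of the non-Hermitian skin effect proposed in \cite{WSW}. We do not use results from these papers.

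We stress that the solutions of Theorem \ref{thm:cgo} are controlled only up to factors $e^{o(\tau)}$. We do not derive from them a new uniqueness theorem for the Calder\'on problem.

\section{A criterion for the sign of the $n$-Laplacian}\label{sec:index}

Until Section \ref{sec:lcw} all solutions are real. Fix any potential $q$ and a Morse function $\psi$ on $M$. Let $h=1/\tau$ and
\[
A=h^2e^{-\tau\psi}P_qe^{\tau\psi},\qquad A^*=h^2e^{\tau\psi}P_qe^{-\tau\psi}.
\]
The semiclassical principal symbol of $A$ is $p=|\xi|^2-|d\psi|^2-2i\langle\xi,d\psi\rangle$, and
\begin{equation}\label{bracket}
\{\operatorname{Re}p,\operatorname{Im}p\}=-4b,\qquad b=\nabla^2\psi(\xi,\xi)+\nabla^2\psi(\nabla\psi,\nabla\psi).
\end{equation}
Both $A$ and $A^*$ satisfy the elliptic estimate
\begin{equation}\label{elliptic}
\|h\nabla v\|+\|h^2\nabla^2v\|\le C(\|Av\|+\|v\|).
\end{equation}
As $A$ has index zero, there are orthonormal bases $(v_j)$ and $(w_j)$ of $L^2(M)$ and numbers $s_j\ge0$ with $Av_j=s_jw_j$ and $A^*w_j=s_jv_j$. Let $N(s)$ be the number of $s_j\le s$.

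\begin{lem}\label{lem:count}
For small $h$ and $h^{1/2}\le s\le1$ we have $N(s)\le Cs^2h^{-n}$. Every weak limit of the measures $h^{n-1}\sum_{s_j\le h^{1/2}}w_j^2\,dx$ vanishes on compact sets of zero volume.
\end{lem}

\begin{proof}
Write $m=|d\psi(x)|$. Splitting $\xi$ along $d\psi$ and its orthogonal complement gives
\begin{equation}\label{volume}
\big|\{\xi:|p(x,\xi)|\le t\}\big|\le
\begin{cases}Ct^2m^{n-4}&\text{if }m^2\ge4t,\\ Ct^{n/2}&\text{if }m^2<4t.\end{cases}
\end{equation}
For $t\le R$, both bounds are at most $C_Rt^2(1+m^{-1})$. The function $m^{-1}$ is integrable because $\psi$ is Morse.

Let $0\le\zeta\le1$ be a cutoff in one of finitely many fixed charts, and let $O$ be a neighborhood of its support. We use the FBI transform in that chart,
\[
Tv(x,\xi)=(2\pi h)^{-n/2}(\pi h)^{-n/4}\int e^{i(x-y)\cdot\xi/h-|x-y|^2/2h}v(y)\,dy ,
\]
which is an isometry into $L^2(\R^{2n})$ and satisfies $\|TA^*v-\bar pTv\|\le Ch^{1/2}\|v\|_{H^2_h}$; see \cite[Chapter 3]{Mar}. If $s_j\le s$, then \eqref{elliptic} gives $\|\bar p\,T(\zeta w_j)\|\le Cs$ for small $h$, with $C$ independent of $\zeta$. The part of $T(\zeta w_j)$ over $x\notin O$ has norm $o(1)$. Bessel's inequality gives $\sum_j|T(\zeta w_j)|^2\le Ch^{-n}$. Integrating separately over $|p|\le Rs$ and $|p|>Rs$, we get
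\[
\sum_{s_j\le s}\|\zeta w_j\|^2\le C_Rs^2h^{-n}\int_O(1+m^{-1})\,dx+\big(CR^{-2}+o(1)\big)N(s).
\]
Summing over a family with $\sum\zeta^2=1$ and taking $R$ large proves the first claim. For the second, take $s=h^{1/2}$, shrink $O$ to the given set, and then let $R\to\infty$.
\end{proof}

\begin{lem}\label{lem:index}
There is $c_n>0$ such that, for any choice of $\sigma=\sigma(h)\in[h^{3/4},h^{1/2}]$,
\[
h^{n-1}\sum_{s_j\le\sigma}(v_j^2-w_j^2)\,dx\longrightarrow c_n\,\Delta_n\psi\,dx\quad\text{weakly as }h\to0 .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:count} these measures have bounded mass, so it is enough to test with $\chi\in C^\infty(M)$. Put $d_j=\int\chi(v_j^2-w_j^2)$. Since $s_jd_j=\langle[A,\chi]v_j,w_j\rangle$, we have $|d_j|\le Ch/s_j$ for $0<s_j\le1$. Lemma \ref{lem:count} and a dyadic decomposition give, for fixed $\delta\in(0,1)$,
\begin{equation}\label{middle}
h^{n-1}\sum_{\sigma<s_j\le\delta}|d_j|\le C(h^{1/4}+\delta).
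\end{equation}
Take $f\in C_c^\infty(-1,1)$ with $0\le f\le1$ and $f=1$ near $0$, and let $f_\delta(t)=f(t/\delta^2)$. By \eqref{middle}, we may replace our sum by
\[
\sum_jf_\delta(s_j^2)d_j=\operatorname{Tr}\chi\big(f_\delta(A^*A)-f_\delta(AA^*)\big).
\]
By \eqref{bracket}, $h^{-1}(A^*A-AA^*)$ has principal symbol $-8b$. The semiclassical functional calculus and trace formula \cite[Chapter 14]{Zw} then give, for fixed $\delta$,
\[
h^{n-1}\sum_jf_\delta(s_j^2)d_j\longrightarrow-8(2\pi)^{-n}\iint\chi\,f_\delta'(|p|^2)\,b\,d\xi\,dx .
\]
The inner integral is bounded uniformly in $x$ and $\delta$, by \eqref{volume} and $|b|\le C(m^2+\delta)$ on $|p|\le\delta$. As $\delta\to0$, the function $-f_\delta'(|z|^2)$ tends to $\pi$ times the Dirac mass at $0\in\mathbb C$. At a point with $m>0$, the measure $\delta_0(\operatorname{Re}p)\delta_0(\operatorname{Im}p)\,d\xi$ is uniform on the sphere $\{\xi\perp d\psi,\ |\xi|=m\}$ and has mass $|S^{n-2}|m^{n-4}/4$. With $\nu=\nabla\psi/m$, the mean of $b$ on this sphere is
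\[
\frac{m^2}{n-1}\big(\Delta\psi+(n-2)\nabla^2\psi(\nu,\nu)\big)=\frac{m^{4-n}}{n-1}\,\Delta_n\psi .
\]
The lemma follows, with $c_n=(2\pi)^{1-n}|S^{n-2}|/(n-1)$.
\end{proof}

Now let $\tau$ run through any sequence tending to infinity.

\begin{defn}\label{def:prec}
For compact sets $K,K'\subset M$, write $K\prec K'$ if there are numbers $\eps_\tau\to0$ and linear maps $v\mapsto w$, from smooth functions supported in $K$ to $H^2(M)$, such that whenever $\|Av\|\le\|v\|$,
\[
\|A^*w-v\|\le\eps_\tau\|v\|,\qquad\|w\|_{L^2(M\setminus K')}\le\eps_\tau(\|v\|+\|w\|).
\]
\end{defn}

\begin{prop}\label{prop:criterion}
Let $U\subset M$ be open and let $Z$ be a compact set of zero volume. Suppose that for every compact $K\subset U$ and every open $O\supset Z$ there is a compact $K'\subset U\cup O$ with $K\prec K'$. Then $\int_U\Delta_n\psi\le0$.
\end{prop}

\begin{proof}
Let $\ell=\log\tau$. The interval $[h^{3/4},h^{1/2}]$ contains a number tending to infinity of disjoint intervals $(\sigma,\ell\sigma]$. By Lemma \ref{lem:count}, we can choose one that contains $o(h^{1-n})$ of the $s_j$. Along a subsequence,
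\[
h^{n-1}\sum_{s_j\le\sigma}v_j^2\,dx\to\mu_+,\qquad h^{n-1}\sum_{s_j\le\ell\sigma}w_j^2\,dx\to\mu_- .
\]
We have $\mu_+-\mu_-=c_n\Delta_n\psi\,dx$ and $\mu_-(Z)=0$. It remains to prove $\mu_+(U)\le\mu_-(U)$.

Take $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$, and $\delta>0$. Let $K=\supp\chi$ and choose $K'$ as in the hypothesis. Diagonalize the form $\|\chi\,\cdot\|^2$ on the span of the $v_j$ with $s_j\le\sigma$. Let $V$ be the span of its eigenvectors with eigenvalue at least $\delta^2$. Then
\begin{equation}\label{dimV}
\dim V\ge\sum_{s_j\le\sigma}\int\chi^2v_j^2-C\delta^2h^{1-n}.
\end{equation}
The space $\chi V$ has the same dimension. Since $h=o(\sigma)$, its elements satisfy $\|Av\|\le2\sigma\delta^{-1}\|v\|$ for small $h$. If $w$ corresponds to $v\in\chi V$, then
\[
(1-\eps_\tau)\|v\|^2\le\langle A^*w,v\rangle=\langle w,Av\rangle\le2\sigma\delta^{-1}\|w\|\,\|v\| .
\]
So $v\mapsto w$ is injective on $\chi V$, and both $\|v\|$ and $\|A^*w\|$ are at most $4\sigma\delta^{-1}\|w\|$.

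Let $\Pi$ be the projection onto the span of the $w_j$ with $s_j\le\ell\sigma$. Then $\|w-\Pi w\|\le4(\delta\ell)^{-1}\|w\|$. Hence the functions $\Pi w$ form a space of dimension $\dim V$, on which $\|\Pi w\|^2_{L^2(K')}\ge(1-o(1))\|\Pi w\|^2$. Taking the trace,
\[
\sum_{s_j\le\ell\sigma}\int_{K'}w_j^2\ge(1-o(1))\dim V .
\]
As $K'$ is closed, this and \eqref{dimV} give $\int\chi^2d\mu_+\le\mu_-(K')+C\delta^2\le\mu_-(U)+\mu_-(O)+C\delta^2$. Let $\delta\to0$, shrink $O$ to $Z$, and let $\chi$ increase to $1_U$.
\end{proof}

\section{Asymptotic Carleman weights are $n$-harmonic}\label{sec:comparison}

Proposition \ref{prop:criterion} involves smooth functions only. The following lemma allows us to compare with $n$-harmonic ones.

\begin{lem}\label{lem:comparison}
Let $\Omega$ be a smooth open set with $\overline\Omega\ne M$, let $\varphi_0\in C(M)$, and let $\Phi:\Omega\to[-\infty,\infty)$ be upper semicontinuous. Suppose that
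\begin{equation}\label{signcond}
\int_{\{x\in\Omega:\,\Phi<\psi\}}\Delta_n\psi\le0
\end{equation}
for every Morse function $\psi$ on $M$ with $\psi<\varphi_0$ on $M\setminus\Omega$. If $\varphi$ is $n$-harmonic near $\overline\Omega$ and $\varphi\le\varphi_0$ on $\partial\Omega$, then $\Phi\ge\varphi$ in $\Omega$.
\end{lem}

\begin{proof}
Fix $\eps>0$, a slightly larger smooth open set $\Omega_1\Supset\Omega$, and smooth boundary values on $\partial\Omega_1$ within $\eps/2$ of $\varphi$. For $\kappa,\delta\in(0,1]$, let $\psi_\kappa$ be the solution with these boundary values of
\[
\dv(W\nabla\psi_\kappa)=\delta,\qquad W=(\kappa^2+|\nabla\psi_\kappa|^2)^{(n-2)/2}.
\]
By the standard interior estimates \cite{Tol}, $\psi_\kappa$ is smooth in $\Omega_1$ and bounded in $C^{1,\alpha}_{\rm loc}$, uniformly in $\kappa$ and $\delta$. Differentiating the equation and testing with the derivatives of $\psi_\kappa$ times a cutoff gives $\int_\Omega W|\nabla^2\psi_\kappa|^2\le C$.

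As $(\kappa,\delta)\to0$, $\psi_\kappa$ converges locally uniformly to the $n$-harmonic function with the same boundary values. By the comparison principle, that function is within $\eps/2$ of $\varphi$. We can therefore fix $\delta>0$ so that $|\psi_\kappa-\varphi|<\eps$ on a fixed neighborhood of $\overline\Omega$, for all small $\kappa$.

In non-divergence form, the coefficients of the regularized operator differ from those of $\Delta_n$ by at most $C\min(\kappa,W)\le C(\kappa W)^{1/2}$. Hence $\Delta_n\psi_\kappa\to\delta$ in $L^2(\Omega)$ as $\kappa\to0$.

Near $\partial\Omega$ we have $\psi_\kappa-2\eps<\varphi_0$. Using a cutoff and a very negative constant, extend $\psi_\kappa-2\eps$ from $\overline\Omega$ to a smooth function below $\varphi_0$ on $M\setminus\Omega$. A perturbation small in $C^2$ makes it a Morse function $\psi$, with $\psi>\varphi-4\eps$ on $\Omega$ and $\|\Delta_n\psi-\delta\|_{L^1(\Omega)}\to0$ as $\kappa\to0$. By \eqref{signcond},
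\[
\delta\,\big|\{\Phi<\varphi-4\eps\}\big|\le\delta\,\big|\{\Phi<\psi\}\big|\le\|\Delta_n\psi-\delta\|_{L^1(\Omega)} .
\]
So the open set $\{\Phi<\varphi-4\eps\}$ has zero volume, and is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $\varphi$ be an asymptotic Carleman weight and let $B$ be a small ball, relatively compact in its domain. We check \eqref{signcond} on $B$, with $\Phi=\varphi$ and with $\varphi_0$ a continuous extension of $\varphi|_{\overline B}$.

Let $\psi$ be as in Lemma \ref{lem:comparison} and let $U=\{x\in B:\varphi<\psi\}$. Given a compact $K\subset U$, choose $c>0$ with $\varphi-\psi\le-3c$ on $K$. The set $K'=\{x\in\overline B:\varphi-\psi\le-c\}$ is a compact subset of $U$.

Apply \eqref{carleman} with $-\tau$ and $\eps=c$. By duality, for $v$ supported in $K$ there is a solution of $P_qz=e^{-\tau\psi}v$ in $B$, linear in $v$, with
\[
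\|e^{\tau\varphi}z\|_{L^2(B)}\le e^{c\tau}\|e^{\tau(\varphi-\psi)}v\|\le e^{-2c\tau}\|v\| .
\]
The function $\tilde w=\tau^2e^{\tau\psi}z$ solves $A^*\tilde w=v$ in $B$, and $\|\tilde w\|_{L^2(B\setminus K')}\le\tau^2e^{-c\tau}\|v\|$. Take $\zeta\in C_c^\infty(B)$ equal to $1$ near $K'$, and let $w=\zeta\tilde w$. By interior elliptic estimates, $[A^*,\zeta]\tilde w$ is exponentially small. Thus $K\prec K'$, and Proposition \ref{prop:criterion}, with $Z$ empty, gives \eqref{signcond}.

Now let $B_1$ be a small ball, and let $\varphi_1$ be the $n$-harmonic function in $B_1$ that equals $\varphi$ on $\partial B_1$. If $B\Subset B_1$ is a concentric ball close enough to $B_1$, then $\varphi_1-\eps\le\varphi$ on $\partial B$. Lemma \ref{lem:comparison} gives $\varphi\ge\varphi_1-\eps$ in $B$. Hence $\varphi\ge\varphi_1$ in $B_1$. The same argument for $-\varphi$ gives $\varphi=\varphi_1$.
\end{proof}

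\section{Growth of products of solutions}\label{sec:products}

\begin{defn}
Let $u_\tau$ be continuous functions on an open set, locally bounded by $e^{C\tau}$, with $\tau$ in a sequence tending to infinity. They \emph{have exponent} $\Phi$ if, at every point $x$,
\[
\Phi(x)=\lim_{r\to0}\limsup_{\tau}\frac1\tau\log\sup_{B(x,r)}|u_\tau|
=\lim_{r\to0}\liminf_{\tau}\frac1\tau\log\sup_{B(x,r)}|u_\tau| .
\]
\end{defn}

A diagonal argument over a countable base of balls shows that some subsequence always has an exponent. The exponent is upper semicontinuous, with values in $[-\infty,\infty)$. If $x_\tau\to x$, then $\limsup\tau^{-1}\log|u_\tau(x_\tau)|\le\Phi(x)$.

For a harmonic function $u$ and a small cube $S$ in normal coordinates, let
\[
\mathcal N_u(S)=\sup_{x\in S,\ 0<r<\operatorname{diam}S}\log_2\frac{\sup_{B(x,2r)}|u|}{\sup_{B(x,r)}|u|}.
\]

\begin{thm}[{\cite[Theorem 5.1]{Log}}]\label{thm:logunov}
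Given a point of a smooth Riemannian manifold, there are constants $c,N_0>0$, an integer $J$ and a neighborhood of the point with the following property. If $u$ is harmonic and a cube $S$ in that neighborhood is divided into $J^n$ equal cubes, then fewer than $\frac12J^{n-1}$ of them have $\mathcal N_u>\max\{\mathcal N_u(S)/(1+c),N_0\}$.
\end{thm}

From now on we put $k=k(\tau)=\lceil\log^2\tau\rceil$.

\begin{lem}\label{lem:product}
Let $u_\tau$ and $z_\tau$ be solutions of $P_qu=0$ near $y$, with exponents $\Phi$ and $\Theta$ that are finite at $y$. For every $\eps>0$ and all large $\tau$, some $\chi_{k,i}$ supported in $B(y,\eps)$ satisfies
\[
\Big|\int\chi_{k,i}\,u_\tau z_\tau\Big|\ge e^{\tau(\Phi(y)+\Theta(y)-\eps)} .
\]
\end{lem}

\begin{proof}
Near $y$ there is a positive solution $u_0$, and solutions divided by $u_0$ are harmonic for the metric $u_0^{4/(n-2)}g$. We work with these quotients, which have the same exponents and signs.

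Fix $\eta>0$. Take a cube $S_0$ centered at $y$, so small that for large $\tau$ the suprema of $|u_\tau|$ on $S_0$ and on a fixed large dilate of $S_0$ lie between $e^{\tau(\Phi(y)-\eta)}$ and $e^{\tau(\Phi(y)+\eta)}$, and similarly for $z_\tau$. By the almost monotonicity of the doubling index \cite[Lemma 1.3]{Log}, $\mathcal N(S_0)\le C\eta\tau$ for both functions, with $C$ independent of $\eta$.

Theorem \ref{thm:logunov} excludes fewer than half of the subcubes for each function. We can thus choose nested cubes $S_0\supset S_1\supset\cdots$, each $J$ times smaller than the previous one, such that for both functions
\[
\mathcal N(S_{j+1})\le\max\{\mathcal N(S_j)/(1+c),N_0\}.
\]
In passing from $S_j$ to $S_{j+1}$, each supremum drops by a factor at most $e^{C\mathcal N(S_j)}$. After $O(\log\tau)$ steps we reach a cube $S$, of side $\rho\ge\tau^{-C}$, on which both indices are at most $N_0$. The total drop is at most $e^{C\eta\tau}\tau^C$.

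By the gradient estimate, $|u_\tau|\ge\frac12\sup_S|u_\tau|$ on a ball of radius comparable to $\rho$, centered in $S$. By doubling and the gradient estimate, this ball contains another one, of comparable radius, on which also $|z_\tau|\ge c'\sup_S|z_\tau|$. There $u_\tau z_\tau$ has constant sign. Since $2^{-k}=o(\tau^{-C})$, the ball contains the support of some $\chi_{k,i}$. Finally $\int\chi_{k,i}=e^{-o(\tau)}$, and $\eta$ is arbitrary.
\end{proof}

\section{Green functions for almost every potential}\label{sec:green}

We start with an elementary form of Cartan's estimate for logarithmic derivatives.

\begin{lem}\label{lem:cartan}
Let $f$ be holomorphic in $|s|<4$ with $|f|\le B$, where $B\ge e$, and let $0<\theta<1$. Outside a subset of $[-1,1]$ of length $\theta$,
\[
|f'(s)|\le C\theta^{-1}(\log B)^2\big(|f(s)|+B^{-3}\big).
\]
\end{lem}

\begin{proof}
The Taylor polynomial $\pi$ of degree $d=\lceil C\log B\rceil$ approximates $f$ and $f'$ within $B^{-3}$ on $[-1,1]$. At distance at least $\theta/(2d)$ from the zeros of $\pi$ we have $|\pi'|\le2d^2\theta^{-1}|\pi|$.
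\end{proof}

Let $q$ be given by \eqref{random}. Because of the constant term $\omega_0$, the inverse $G_0=P_q^{-1}$ exists almost surely. Fix a smooth open set $\Omega$ with $\overline\Omega\neq M$, let $E=M\setminus\Omega$, and fix $\varphi_0\in C^\infty(M)$. We shall modify $P_q$ on $E$, so as to impose the growth $e^{\pm\tau\varphi_0}$ there.

For each large integer $\tau$, partition $\Omega$ and $E$ into measurable \emph{cells} $Q$ of diameter at most $\tau^{-2}$ and volume at least $c\tau^{-2n}$. Pick points $x_Q\in Q$. If $\bar v$ denotes the function equal on each cell to the mean $\bar v_Q$ of $v$, the Poincar\'e inequality gives
\begin{equation}\label{poincare}
\|v-\bar v\|\le C\tau^{-2}\|\nabla v\|.
\end{equation}
Let $Q_1,\dots,Q_D$ be the cells in $E$, so that $D\le C\tau^{2n}$, and put $e_j^\pm=e^{\pm\tau\varphi_0}1_{Q_j}$. For each $\tau$ take new independent variables $a_{ij}$ and $\gamma_j^\pm$, uniform in $[-1,1]$. Define
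\[
Lv=P_qv+\sum_{i,j}a_{ij}\langle v,e_j^-\rangle e_i^+,\qquad G=L^{-1},\qquad f^\pm=\sum_j\gamma_j^\pm e_j^\pm ,
\]
and
\[
u=Gf^+,\qquad\tilde u=G^*f^-,\qquad z_Q=G^*1_Q .
\]
In $\Omega$ we have $P_qu=P_q\tilde u=0$ and $P_qz_Q=1_Q$. The construction is symmetric under the exchange of $(G,u,\varphi_0)$ with $(G^*,\tilde u,-\varphi_0)$.

\begin{lem}\label{lem:random}
Let $\Lambda=\exp(\log^5\tau)$. Almost surely, for all large $\tau$, the operator $G$ exists, $\|G\|_{L^2\to L^2}\le e^{C\tau}$, and for all $i$, $j$ and $Q$,
\begin{align}
\Big|\int\chi_{k,i}\,u\tilde u\Big|&\le\Lambda,\label{r1}\\
\Big|\int\chi_{k,i}\,uz_Q\Big|&\le\Lambda\big(|\langle u,1_Q\rangle|+e^{-\tau^2}\big),\label{r2}\\
|\langle z_Q,e_j^+\rangle|&\le\Lambda|\langle u,1_Q\rangle| .\label{r3}
\end{align}
The symmetric inequalities hold as well.
\end{lem}

\begin{proof}
Almost surely $\|G_0\|\le\tau$ for large $\tau$. By the Borel--Cantelli lemma, it suffices to show that the probability that $\|G_0\|\le\tau$ and a conclusion fails is $O(\tau^{-2})$. We repeatedly use that, for an affine function $F$ of a variable uniform in $[-1,1]$,
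\begin{equation}\label{affine}
\mathbb P(|F'|>t|F|)\le1/t .
\end{equation}

Let $m_{ij}=\langle G_0e_j^+,e_i^-\rangle$ and $d=\det(1+ma)$. This is a polynomial in $a$ that equals $1$ at $a=0$, so $d\ne0$ almost surely. In that case
\begin{equation}\label{Gformula}
Gv=G_0v-\sum_i\big(a(1+ma)^{-1}y\big)_i\,G_0e_i^+,\qquad y_j=\langle G_0v,e_j^-\rangle .
\end{equation}
The matrix $\Gamma_{ij}=\langle Ge_j^+,e_i^-\rangle$ equals $(1+ma)^{-1}m$. Hence
\[
\Gamma_{ij}=d^{-1}\,\partial d/\partial a_{ji},\qquad(1+ma)^{-1}=1-\Gamma a .
\]
Since $d$ is affine in each $a_{ji}$, \eqref{affine} shows that all $|\Gamma_{ij}|\le\tau^{4n+2}$, outside an event of probability $O(\tau^{-2})$. Setting $B=\exp(\tau^{2n+2})$, we then have
\begin{equation}\label{apriori}
\|(1+ma)^{-1}\|\le\tau^C,\quad|d|\ge B^{-1},\quad\|G\|\le e^{C\tau},\quad|\langle Gf^+,f^-\rangle|\le\tau^C .
\end{equation}
Inequality \eqref{r3} also follows from \eqref{affine}, because $\langle u,1_Q\rangle=\sum_j\gamma_j^+\langle z_Q,e_j^+\rangle$.

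Next let $F=\langle Gf^+,\phi\rangle$, where $\phi$ is $f^-$ or some $1_Q$. Freeze all variables except $s=\omega_{k,i}$. If $\|G_0\|\le\tau$ for one $s\in[-1,1]$, then $G_0$ is holomorphic in $|s|<4$ with norm at most $2\tau$, since $2^{-k^2}=o(\tau^{-1})$. By \eqref{Gformula} and Cramer's rule, $d$ and $dF$ are holomorphic there and bounded by $B$.

Apply Lemma \ref{lem:cartan} to $d$ and $dF$ with $\theta=2^{-(n+1)k}$. Outside a set of $s$ of length $2\theta$, whenever $|d|\ge B^{-1}$ we obtain
\[
|F'|\le\frac{|(dF)'|+|F|\,|d'|}{|d|}\le C\theta^{-1}(\log B)^2\big(|F|+B^{-2}\big).
\]
There are at most $C2^{nk}\tau^{2n}$ pairs $(i,\phi)$, so the total probability of failure is at most $C2^{-k}\tau^{2n}=O(\tau^{-2})$. On the other hand, differentiating the inverse gives
\[
F'=-\lambda2^{-k^2}\int\chi_{k,i}\,(Gf^+)(G^*\phi).
\]
As $k^2=O(\log^4\tau)$, this proves \eqref{r2}. Together with \eqref{apriori}, it also proves \eqref{r1}.
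\end{proof}

We now fix values of all the variables for which Lemma \ref{lem:random} holds. By interior estimates, $u$, $\tilde u$ and the $z_Q$ are locally bounded in $\Omega$ by $e^{C\tau}$. Pass to any subsequence along which $u$ and $\tilde u$ have exponents $\Phi$ and $\Psi$ in $\Omega$.

\begin{lem}\label{lem:kernel}
Let $x,y\in\Omega$ with $x\ne y$ and $\Phi(y)>-\infty$. If, along a further subsequence, cells $Q_\tau$ converge to $x$ and points $y_\tau$ converge to $y$, then
\[
\limsup\frac1\tau\log|z_{Q_\tau}(y_\tau)|\le\Phi(x)-\Phi(y).
\]
\end{lem}

\begin{proof}
The functions $z_{Q_\tau}$ are solutions near $y$. We may assume that the upper limit is a limit and that they have an exponent $\Theta$. The limit is at most $\Theta(y)$. If $\Theta(y)$ is finite, Lemma \ref{lem:product} and \eqref{r2} give $\Phi(y)+\Theta(y)\le\Phi(x)$.
\end{proof}

\begin{prop}\label{prop:exponent}
If $\varphi$ is $n$-harmonic near $\overline\Omega$ and $|\varphi-\varphi_0|\le\eps$ on $\partial\Omega$, then $|\Phi-\varphi|\le\eps$ in $\Omega$.
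\end{prop}

\begin{proof}
The main point is that $\Phi$ satisfies \eqref{signcond}. Let $\psi$ be Morse with $\psi<\varphi_0$ on $E$, and let $U=\{x\in\Omega:\Phi<\psi\}$. We check the hypothesis of Proposition \ref{prop:criterion} with $Z=\partial\Omega$.

Let $K\subset U$ be compact and let $O\supset\partial\Omega$ be open. Choose $c>0$ with $\Phi-\psi\le-4c$ on $K$. Only cells that meet $K$ will appear below. For such cells and large $\tau$, \eqref{r3} gives
\begin{equation}\label{small1}
e^{-\tau\psi(x_Q)}|\langle z_Q,e_j^+\rangle|\le e^{-2c\tau}\quad\text{for all }j .
\end{equation}
The set $Y=\Omega\setminus(U\cup O)$ is compact and disjoint from $K$, and $\Phi\ge\psi$ on it. We claim that each $y\in Y$ has a neighborhood on which, for large $\tau$,
\begin{equation}\label{small2}
e^{\tau(\psi-\psi(x_Q))}|z_Q|\le e^{-2c\tau}.
\end{equation}
Otherwise we could find $Q_\tau\to x\in K$ and $y_\tau\to y$ contradicting Lemma \ref{lem:kernel}. So \eqref{small2} holds on an open set $W\supset Y$. Put $K'=\overline\Omega\setminus W\subset U\cup O$.

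For $v$ supported in $K$ with $\|Av\|\le\|v\|$, define
\[
w=\tau^2e^{\tau\psi}\sum_Q\bar v_Q\,e^{-\tau\psi(x_Q)}z_Q .
\]
From $L^*z_Q=1_Q$ we get
\[
A^*w=\sum_Q\bar v_Qe^{\tau(\psi-\psi(x_Q))}1_Q
-\sum_{Q,i,j}\bar v_Qe^{-\tau\psi(x_Q)}a_{ij}\langle z_Q,e_i^+\rangle\,e^{\tau\psi}e_j^- .
\]
On $Q$ we have $\tau(\psi-\psi(x_Q))=O(\tau^{-1})$. By \eqref{poincare} and \eqref{elliptic}, the first sum therefore differs from $v$ by $O(\tau^{-1})\|v\|$ in $L^2$. The second sum is $O(e^{-c\tau})\|v\|$, by \eqref{small1} and because $e^{\tau\psi}e_j^-\le1$. This is the first condition in Definition \ref{def:prec}.

By \eqref{small2}, $\|w\|_{L^2(W)}\le e^{-c\tau}\|v\|$ for large $\tau$. It remains to bound $w$ on $E$. By \eqref{small1},
\[
\Big|\int_{Q_j}e^{\tau(\varphi_0-\psi)}w\Big|\le e^{-c\tau}\|v\| .
\]
On $Q_j$ the weight is at least $1$, and it is constant up to a factor $1+O(\tau^{-1})$. Hence $\|\bar w\|_{L^2(E)}\le o(1)\|v\|+C\tau^{-1}\|w\|$. Also $\|w-\bar w\|\le C\tau^{-1}(\|v\|+\|w\|)$, by \eqref{poincare} and \eqref{elliptic} for $A^*$. Thus $K\prec K'$, and \eqref{signcond} follows.

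Lemma \ref{lem:comparison} now gives $\Phi\ge\varphi-\eps$. By symmetry, $\Psi\ge-\varphi-\eps$. In particular both exponents are finite, so Lemma \ref{lem:product} and \eqref{r1} give $\Phi+\Psi\le0$. Therefore $\Phi\le\varphi+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Fix a countable family of smooth open sets such that, whenever a compact set lies in an open set, some member contains the first and is relatively compact in the second. Fix also a countable family of smooth functions that is dense in $C(M)$. By Fubini's theorem, for almost every $q$ we can choose the auxiliary variables so that Lemma \ref{lem:random} holds for all $\Omega$ and $\varphi_0$ in these families. Take such a $q$.

Let $\varphi$ be $n$-harmonic on a proper open subset of $M$, let $K$ be a compact subset of its domain, and let $\eps>0$. Choose $\Omega\supset K$ in the first family, relatively compact in the domain of $\varphi$. Choose $\varphi_0$ in the second with $|\varphi-\varphi_0|\le\eps$ on $\overline\Omega$. We claim that for large $\tau$, all cells $Q$ that meet $K$, and all $y\in K$,
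\begin{equation}\label{green}
|z_Q(y)|\le e^{\tau(\varphi(x_Q)-\varphi(y)+3\eps)} .
\end{equation}
If not, there is a sequence of counterexamples with $Q_\tau\to x$ and $y_\tau\to y$, along which $u$ and $\tilde u$ have exponents. If $x\ne y$, this contradicts Lemma \ref{lem:kernel} and Proposition \ref{prop:exponent}. If $x=y$, the maximum principle on a small ball $B$ around $x$ gives $\sup_B|z_{Q_\tau}|\le C(1+\sup_{\partial B}|z_{Q_\tau}|)$. The same two results bound the right side by $\exp(\tau(2\eps+\operatorname{osc}_B\varphi+o(1)))$. For small $B$ this is again a contradiction.

If $v$ is smooth and supported in $K$, then $Lv=P_qv$, and so $\langle v,1_Q\rangle=\langle P_qv,z_Q\rangle$. By \eqref{green},
\[
e^{-\tau\varphi(x_Q)}|\langle v,1_Q\rangle|\le Ce^{3\eps\tau}\|e^{-\tau\varphi}P_qv\| .
\]
Apply \eqref{poincare} and \eqref{elliptic} to $v_0=e^{-\tau\varphi_0}v$, and use that $e^{-\tau\varphi_0}$ is constant on cells up to a factor $1+O(\tau^{-1})$. This gives
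\[
\|v_0\|\le\tau^Ce^{4\eps\tau}\|e^{-\tau\varphi}P_qv\|+C\tau^{-1}\big(\|v_0\|+\|e^{-\tau\varphi_0}P_qv\|\big).
\]
Hence $\|e^{-\tau\varphi}v\|\le e^{6\eps\tau}\|e^{-\tau\varphi}P_qv\|$ for large integers $\tau$. Rounding a real $\tau$ changes both sides by bounded factors. The other sign follows because $-\varphi$ is also $n$-harmonic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cgo}]
Take the same $q$. Choose a set $\Omega_1\supset\overline{\Omega'}$ in the countable family, relatively compact in the domain of $\varphi$. For each $j$, apply the construction on $\Omega_1$ with $|\varphi_0-\varphi|\le1/j$. By Proposition \ref{prop:exponent}, the resulting solutions satisfy
\[
\Big|\frac1\tau\log\sup_B|u|-\sup_B\varphi\Big|\le\frac2j
\]
for $\tau\ge\tau_j$ and for the first $j$ members of a countable base of balls $B\Subset\Omega_1$. Take $\tau_j$ increasing, and use the $j$th construction for $\tau_j\le\tau<\tau_{j+1}$. This gives solutions $u^+_\tau$ with exponent $\varphi$. In the same way we obtain $u^-_\tau$ with exponent $-\varphi$. The first limit follows, and so does the upper bound in the second. The lower bound is Lemma \ref{lem:product}.
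\end{proof}

\section{Polynomial loss and small remainders require an LCW}\label{sec:lcw}

\begin{proof}[Proof of Theorem \ref{thm:necessity}]
In case (1), $\varphi$ is $n$-harmonic by Theorem \ref{thm:main}(1). It is therefore $C^1$, and smooth where $d\varphi\ne0$ \cite{Tol}. In both cases $\Omega_*=\{d\varphi\ne0\}$ is open and non-empty.

Suppose that \eqref{lcw} fails at a point of $\Omega_*$. Near that point, use the notation of Section \ref{sec:index} with $\psi=\varphi$. Replacing $\varphi$ by $-\varphi$ if necessary, we have $b<0$ at a zero of $p$. Fix a small ball $B$ around the point. For any smooth potential, H\"ormander's construction \cite[Theorem 1.2]{DSZ} gives complex functions $w\in C_c^\infty(B)$ with
\[
\|w\|=1,\qquad\|A^*w\|=O(\tau^{-\infty}),
\]
and with every $C^l$ norm bounded by a power of $\tau$. This contradicts (1).

In case (2), write $a$ and $\theta$ for the amplitude and phase that go with our sign of $\varphi$. Let $\mathcal F_j$ be the set of potentials that have, for every integer $\tau\ge j$, a solution $e^{\tau(\varphi+i\theta)}(a+r)$ in $B$ with $|r|\le|a|/4$. By interior estimates these sets are closed. Their union is not meagre, so some $\mathcal F_j$ contains all smooth potentials that are close to some $q_1$ in a norm $C^l$.

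Take $w$ as above for $q_1$, and let $F=we^{-i\tau\theta}/a$. Since $\int Fe^{i\tau\theta}a\bar w=1$, either the real or the imaginary part $f$ of $F$ satisfies $|\int fe^{i\tau\theta}a\bar w|\ge1/2$. If $N$ is large enough, then $q_1+\tau^{-N}f\in\mathcal F_j$ for all large $\tau$. Write the corresponding solution as $e^{\tau\varphi}y$, with $y=e^{i\tau\theta}(a+r)$. Then $Ay=-\tau^{-N-2}fy$, and so
\[
\tfrac14\le\Big|\int fy\bar w\Big|=\tau^{N+2}|\langle y,A^*w\rangle|=O(\tau^{-\infty}),
\]
a contradiction.

Thus $\varphi$ is an LCW on $\Omega_*$. By Theorem \ref{thm:dksu}, $X=\nabla\varphi/|\nabla\varphi|^2$ is a conformal Killing field of $g$ there. For $n\ge3$, the $2$-jet of such a field satisfies a linear differential equation along curves, with coefficients that depend only on $g$ and the curve \cite{Ger}. So $X$ stays bounded along a smooth curve in $\Omega_*$ that ends at a point of $\Omega\setminus\Omega_*$. This is impossible, because $|X|=1/|d\varphi|$. Since $\Omega$ is connected, $\Omega_*=\Omega$.
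\end{proof}

\section{Metrics with growing pairs of harmonic functions, but without LCWs}\label{sec:example}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Embed the manifold $M_0$ in a closed manifold and extend the metric. Take $q$ as in \eqref{random}, with $q_0=0$ and $\lambda$ small, for which Theorems \ref{thm:main}(2) and \ref{thm:cgo} hold. Solve $P_qc=0$ in $M_0$ with $c=1$ on the boundary. Then $c\to1$ in $C^\infty(M_0)$ as $\lambda\to0$. The metric $\hat g=c^{4/(n-2)}g$ satisfies
\[
-\Delta_{\hat g}v=c^{-(n+2)/(n-2)}P_q(cv),
\]
and it has the same $n$-harmonic functions as $g$. Factors independent of $\tau$ affect neither \eqref{carleman} nor exponents. So both conclusions hold for $\Delta_{\hat g}$.

Now let $M_0$ be a smooth domain in a product of two scalene ellipsoids. By \cite{AFG}, no open subset of $M_0$ has an LCW. This property is conformally invariant, so it holds for $\hat g$ as well.
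\end{proof}

\begin{rem}
For the last metric $\hat g$, every non-constant $n$-harmonic function on a connected open set satisfies \eqref{carleman}. By Theorem \ref{thm:necessity}, none of them satisfies it with a polynomial loss. The loss in Theorem \ref{thm:main}(2) therefore cannot be made polynomial. We have not determined its exact rate, which should depend on the decay of the coefficients in \eqref{random}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{An} P. Angulo-Ardoy, \emph{On the set of metrics without local limiting Carleman weights}, arXiv:1509.02127.

\bibitem{AFG} P. Angulo-Ardoy, D. Faraco, L. Guijarro, \emph{Sufficient conditions for the existence of limiting Carleman weights}, Forum Math. Sigma 5 (2017), arXiv:1603.04201.

\bibitem{AFGR} P. Angulo-Ardoy, D. Faraco, L. Guijarro, A. Ruiz, \emph{Obstructions to the existence of limiting Carleman weights}, Anal. PDE 9 (2016), 575--596.

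\bibitem{AFGS} P. Angulo-Ardoy, D. Faraco, L. Guijarro, M. Salo, \emph{Limiting Carleman weights and conformally transversally anisotropic manifolds}, arXiv:1811.02346.

\bibitem{CFKU} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk, G. Uhlmann, \emph{The anisotropic Calder\'on problem and its linearizations from local boundary measurements}, arXiv:2612.32591.

\bibitem{Dem} J.-P. Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier 35 (1985), 189--229.

\bibitem{DSZ} N. Dencker, J. Sj\"ostrand, M. Zworski, \emph{Pseudospectra of semiclassical (pseudo-)differential operators}, Comm. Pure Appl. Math. 57 (2004), 384--415.

\bibitem{DKSU} D. Dos Santos Ferreira, C. E. Kenig, M. Salo, G. Uhlmann, \emph{Limiting Carleman weights and anisotropic inverse problems}, Invent. Math. 178 (2009), 119--171.

\bibitem{Ger} R. Geroch, \emph{Limits of spacetimes}, Comm. Math. Phys. 13 (1969), 180--193.

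\bibitem{HS} M. Hager, J. Sj\"ostrand, \emph{Eigenvalue asymptotics for randomly perturbed non-selfadjoint operators}, Math. Ann. 342 (2008), 177--243.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.

\bibitem{KSU} C. E. Kenig, J. Sj\"ostrand, G. Uhlmann, \emph{The Calder\'on problem with partial data}, Ann. of Math. 165 (2007), 567--591.

\bibitem{LS} T. Liimatainen, M. Salo, \emph{Nowhere conformally homogeneous manifolds and limiting Carleman weights}, Inverse Probl. Imaging 6 (2012), 523--530.

\bibitem{LS2} T. Liimatainen, M. Salo, \emph{$n$-harmonic coordinates and the regularity of conformal mappings}, Math. Res. Lett. 21 (2014), 341--361.

\bibitem{Log} A. Logunov, \emph{Nodal sets of Laplace eigenfunctions: polynomial upper estimates of the Hausdorff measure}, Ann. of Math. 187 (2018), 221--239, arXiv:1605.02587.

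\bibitem{Mar} A. Martinez, \emph{An introduction to semiclassical and microlocal analysis}, Springer, 2002.

\bibitem{OAI} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint (2026), github.com/openai/math.

\bibitem{Sj} J. Sj\"ostrand, \emph{Eigenvalue distribution for non-self-adjoint operators on compact manifolds with small multiplicative random perturbations}, arXiv:0809.4182.

\bibitem{SU} J. Sylvester, G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. 125 (1987), 153--169.

\bibitem{Tol} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\bibitem{WSW} H.-Y. Wang, F. Song, Z. Wang, \emph{Amoeba formulation of non-Bloch band theory in arbitrary dimensions}, arXiv:2212.11743.

\bibitem{Zw} M. Zworski, \emph{Semiclassical analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

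\end{thebibliography}
\end{document}
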